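\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{M}

\begin{document}

\title{On the Serre problem for polytopal affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
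\maketitle

\begin{abstract}
Let $K$ be a complete non-archimedean field. Let $P\subset\R^n$ be a polytope with
rational slopes, and let $X_P$ be the affinoid domain of the $n$-dimensional torus
lying over $P$. We prove that every vector bundle over $X_P$ is trivial, and that a
principal bundle under a totally isotropic reductive $K$-group is trivial as soon as it
is trivial at the vertices of $P$. We also prove that vector bundles over the tube domain
of an open convex subset of $\R^n$ are classified by their rank and determinant.
\end{abstract}

\section{Main results}\label{sec:main}

Throughout, $K$ is a field complete with respect to a non-trivial non-archimedean
absolute value. Its characteristic, residue field and value group are arbitrary.
Affinoid algebras and analytic spaces are those of Berkovich~\cite{Ber90}, so all
positive real radii are allowed.

By an \emph{admissible polyhedron} we mean a non-empty set of the form
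\begin{equation}\label{eq:P}
P=\{v\in\R^n:\ \la m_j,v\ra\le c_j,\ j=1,\dots,s\},\qquad m_j\in\Z^n,\ c_j\in\R,
\end{equation}
whose recession cone $\{v:\la m_j,v\ra\le 0 \text{ for all } j\}$ is generated by a part
of a basis of $\Z^n$. The main case is that of a bounded $P$, that is, of a
\emph{polytope with rational slopes}; then the last condition is empty. Let $M_P$ be the
monoid of all $m\in\Z^n$ such that $h_P(m)=\sup_{v\in P}\la m,v\ra$ is finite. Let
$\Lambda_P\subset K[z_1^{\pm1},\dots,z_n^{\pm1}]$ be spanned by the monomials $z^m$,
$m\in M_P$, and let $K\la P\ra$ be the completion of $\Lambda_P$ for the norm
$$
\Bigl\|\sum a_mz^m\Bigr\|_P=\max_m\,|a_m|\,e^{h_P(m)}.
$$
This is an affinoid algebra, and we denote its spectrum by $X_P$. For a polytope $P$ it
is the \emph{polytopal affinoid algebra} of tropical geometry, see~\cite{EKL,Gubler}.
For $P=(-\infty,0]^n$ it is the Tate algebra. Our first theorem solves the Serre problem
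for these algebras.

\begin{thm}\label{th:serre}
Let $P$ be an admissible polyhedron. Then every finitely generated projective
$K\la P\ra$-module is free.
\end{thm}

For the dense subalgebra $\Lambda_P$ this statement is due to D.~Quillen~\cite{Q},
A.~Suslin~\cite{Su76} and R.~Swan~\cite{Sw}. For products of closed unit discs and unit
circles it was proved by W.~L\"utkebohmert~\cite{Lu}; see also K.~Kedlaya~\cite{Ke}. In
this case $P$ has a single vertex, the norm is multiplicative, and the Weierstrass
preparation theorem takes the place of Noether normalization. Line bundles over
affinoids given by monomial inequalities were studied by M.~van der Put~\cite{vdP}. To
the best of our knowledge, the case of higher rank over a general polytope has remained
open.

{\it Theorem~\ref{th:serre} is an instance of a maximum principle for principal
bundles.} A point $v\in\R^n$ is itself a polytope. We write $X_v$ and $K\la v\ra$ for the
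corresponding product of circles and its algebra. The norm $\|\cdot\|_v$ is
multiplicative, so it defines the \emph{Gauss point} $x_v\in X_v$. Let $K_v$ be the
completed residue field of $x_v$, that is, the completion of $K(z_1,\dots,z_n)$ for
$\|\cdot\|_v$. If $v\in P$, then $X_v\subset X_P$. A connected reductive $K$-group $\bG$
is called \emph{totally isotropic}, if every $K$-simple factor of its adjoint group has
a proper parabolic $K$-subgroup. All split and quasi-split groups are such.

\begin{thm}\label{th:vertices}
Let $P$ be an admissible polyhedron, let $\bG$ be a totally isotropic reductive
$K$-group, and let $\cG$ be a principal $\bG$-bundle over $\spec K\la P\ra$. If $\cG$ is
trivial over $K_v$ for every vertex $v$ of $P$, then $\cG$ is trivial.
\end{thm}

The isotropy assumption cannot be dropped, see Remark~\ref{rem:anisotropic}.

\begin{cor}\label{cor:main}
Let $P$ and $\bG$ be as in Theorem~\ref{th:vertices}.

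$(i)$ Every generically trivial principal $\bG$-bundle over $K\la P\ra$ is trivial.

$(ii)$ An Azumaya $K\la P\ra$-algebra that splits over $K_v$ for every vertex $v$ of $P$
is a matrix algebra.

$(iii)$ Let $p$ be a prime, and define $K\la P\ra_\infty$ in the same way as $K\la P\ra$,
but with exponents in $\Z[1/p]^n$. Then every finitely generated projective
$K\la P\ra_\infty$-module is free.
\end{cor}

Now let $\Omega\subset\R^n$ be a non-empty open convex set, bounded or not. The
\emph{tube domain} $X_\Omega$ is the open subspace of the analytic torus given by the
condition $(\log|z_1|,\dots,\log|z_n|)\in\Omega$.

\begin{thm}\label{th:tube}
$(i)$ Every vector bundle $\cE$ of rank $r\ge1$ over $X_\Omega$ is isomorphic to
$\cO^{r-1}\oplus\det\cE$.

$(ii)$ Let $\bG$ be a split semi-simple simply connected $K$-group. A principal
$\bG$-bundle over $X_\Omega$ that is trivial over $K_v$ for all $v\in\Omega$ is trivial.
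\end{thm}

The determinant has to appear in $(i)$: if $K$ is not spherically complete, non-trivial
line bundles occur already for $n=1$, see M.~Lazard~\cite{Laz}. We obtain
Theorem~\ref{th:tube} by combining Theorem~\ref{th:vertices} with the following Runge
type theorem. It has no restriction on the rank, and in particular it covers $\SL_2$.

\begin{thm}\label{th:runge}
Let $P$ be an admissible polyhedron and let $\bG$ be a split semi-simple simply
connected $K$-group. Then $\bG(\Lambda_P)$ is dense in $\bG(K\la P\ra)$.
\end{thm}

\begin{cor}\label{cor:K1}
If, moreover, all simple factors of $\bG$ have rank at least two, then the group
$\bG(K\la P\ra)$ is generated by root unipotents. In particular, $\SL_r(K\la P\ra)$ is
generated by elementary matrices for $r\ge3$.
\end{cor}

When $P$ has several vertices, a function on $X_P$ has different dominant terms at
different vertices, and Weierstrass preparation is not available. We get around this by
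enlarging $P$. Each inequality in~\eqref{eq:P} can be removed: by induction on the
dimension the bundle is trivial over the corresponding face, so it can be continued
across this face as a trivial bundle. In this way one reaches a product of discs and
annuli, and from there a relative projective line, where a Horrocks type theorem of
I.~Panin and A.~Stavrova~\cite{PS} and of K.~\v{C}esnavi\v{c}ius and R.~Fedorov~\cite{CF}
applies. The idea of changing a polytope one facet at a time goes back to
J.~Gubeladze's work on monoid rings~\cite{Gub}. Theorem~\ref{th:runge} is proved along
the same path. Its last step rests on the observation that the Birkhoff factors of an
algebraic matrix are rational, so that their denominators can be removed by the dilation
trick of Quillen~\cite{Q}.

Here is the plan of the paper. Section~\ref{sec:poly} collects the geometric lemmas
used in both arguments. Section~\ref{sec:special} treats the case of
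Theorem~\ref{th:vertices} where $P$ is a point. The general case,
Theorem~\ref{th:serre} and Corollary~\ref{cor:main} are in Section~\ref{sec:general}.
Theorem~\ref{th:runge} and Corollary~\ref{cor:K1} are proved in
Section~\ref{sec:runge}, and Theorem~\ref{th:tube} in Section~\ref{sec:tube}. The
Appendix contains the form of the Cartan lemma that we need.

We end with a word on the analytic Bass--Quillen problem. For a smooth affinoid algebra
$A$, a vector bundle over $A\la t\ra$ need not be extended from $A$, as L.~Gerritzen
showed for line bundles~\cite{Ge}. For this reason the analog of the Bass--Quillen
conjecture proposed by M.~Kerz, S.~Saito and G.~Tamme~\cite{KST} allows the disc to
shrink. The theorems above hold over the whole of $X_P$, and their proofs use no analytic
homotopy invariance.

\section{On polyhedral affinoids}\label{sec:poly}

We begin with a standard description of $X_P$, compare~\cite{EKL,Gubler}. A change of
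basis of $\Z^n$ is referred to as a \emph{monomial change of coordinates}.

\begin{lem}\label{lem:XP}
Let $P$ be the admissible polyhedron~\eqref{eq:P}. Then $K\la P\ra$ is an affinoid
algebra, and $X_P$ is the affinoid domain of $(\spec\Lambda_P)^{an}$ given by
$|z^{m_j}|\le e^{c_j}$, $j=1,\dots,s$.
\end{lem}

\begin{proof}
Let $X$ be the set given by these inequalities. By duality in linear programming, for
each $m\in M_P$ there are rational numbers $\lambda_j\ge0$ with $m=\sum\lambda_jm_j$ and
$h_P(m)=\sum\lambda_jc_j$. Hence $|z^m|\le e^{h_P(m)}$ on $X$. In suitable coordinates
$\Lambda_P=K[z_1,\dots,z_a,z_{a+1}^{\pm1},\dots,z_n^{\pm1}]$. Thus $X$ is a Weierstrass
domain in a product of closed discs and annuli, and $\Lambda_P$ is dense in $\cO(X)$.
The algebra $\cO(X)$ is reduced, so it is complete for the supremum
norm~\cite[Proposition 2.1.4]{Ber90}. On $\Lambda_P$ this norm is at most
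$\|\cdot\|_P$ by the above, and it is at least $\|\cdot\|_P$ because $X$ contains the
points $x_v$, $v\in P$.
\end{proof}

\begin{notation}\label{n:cut}
Let $P$ be admissible, and let $m\in M_P$ and $c\in\R$ be such that $\la m,\cdot\ra$
takes the value $c$ on $P$. Write $P^-$, $P^0$, $P^+$ for the subsets of $P$ where
$\la m,\cdot\ra$ is $\le c$, $=c$, $\ge c$ respectively. We call this a cut of $P$.
\end{notation}

If $\sigma$ is the recession cone of $P$, then the recession cone of $P^-$ is $\sigma$,
and that of $P^0$ and $P^+$ is the face $\sigma\cap m^\perp$. So the three polyhedra are
admissible, and
\begin{equation}\label{eq:Lambda}
\Lambda_{P^-}=\Lambda_P,\qquad \Lambda_{P^0}=\Lambda_{P^+}=\Lambda_P[z^{-m}].
\end{equation}
By Lemma~\ref{lem:XP} the corresponding affinoids are the domains of $X_P$ where $|z^m|$
is $\le e^c$, $=e^c$, $\ge e^c$. Therefore
\begin{equation}\label{eq:cover}
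X_P=X_{P^-}\cup X_{P^+},\qquad X_{P^0}=X_{P^-}\cap X_{P^+}.
\end{equation}

\begin{notation}\label{n:prism}
A prism is a polyhedron $Q=Q'\times I$, where $Q'\subset\R^{n-1}$ is admissible, and $I$
is either a half-line $(-\infty,b]$ or a segment $[a,b]$ with $a<b$. The bases of $Q$ are
its one or two faces $Q'\times\{c\}$, where $c$ is an end point of $I$. For a prism we
put $z=z_n$, $B=K\la Q'\ra$ and $Y=X_{Q'}$. Thus $X_Q$ is the product of $Y$ and a closed
disc or annulus with the coordinate $z$.
\end{notation}

The next lemma connects a polyhedron of positive dimension with a prism.

\begin{lem}\label{lem:chain}
Let $P$ be an admissible polyhedron of dimension $d\ge1$. After a monomial change of
coordinates there are admissible polyhedra
$$
P=P_0\subset P_1\subset\dots\subset P_l=Q
$$
of dimension $d$ with the following properties.

$(i)$ $Q$ is a prism.

$(ii)$ For each $j\ge1$ there is a cut of $P_j$ such that $P_j^-=P_{j-1}$ and
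$\dim P_j^0<d$. In particular, $P_j^0$ is a face of $P_{j-1}$.
\end{lem}

\begin{proof}
The affine hull of $P$ is cut out by some of the equations $\la m_j,v\ra=c_j$. So it is
parallel to a rational subspace, and this subspace contains the recession cone $\sigma$
of $P$. Hence we can choose a basis $e_1,\dots,e_n$ of $\Z^n$ such that $e_1,\dots,e_d$
span this subspace and $-e_1,\dots,-e_a$ generate $\sigma$. For $R$ large, $P$ is
contained in
$$
Q=(-\infty,R]^a\times[-R,R]^{d-a}\times\{w\}
$$
for a suitable $w\in\R^{n-d}$. Up to the order of the coordinates, $Q$ is a prism. Put
$$
P_j=\{v\in Q:\ \la m_i,v\ra\le c_i\ \text{ for all } i>j\},\qquad j=0,\dots,s.
$$
These polyhedra lie between $P$ and $Q$, so they have dimension $d$ and recession cone
$\sigma$. If $P_{j-1}\ne P_j$, then $\la m_j,\cdot\ra$ is not constant on $P_j$ and takes
the value $c_j$ there, so $(m_j,c_j)$ gives the required cut. It remains to delete the
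repetitions from the chain.
\end{proof}

For a point the connection with a prism is provided by a non-monomial function.

\begin{lem}\label{lem:collar}
Let $n\ge1$, $v\in\R^n$, and let $U$ be a neighborhood of $x_v$ in $X_v$. After a
monomial change of coordinates there are a bounded prism $Q\ni v$ and an affinoid domain
$V\subset X_Q$ such that

$(i)$ $X_Q=X_v\cup V$, and $V$ contains $X_F$ for both bases $F$ of $Q$;

$(ii)$ $W=X_v\cap V$ is contained in $U$ and is a Weierstrass domain in $V$.
\end{lem}

\begin{proof}
The set $U$ contains a neighborhood of $x_v$ given by finitely many inequalities
$|g_i|<p_i$, $|f_j|>q_j$ with $f_j\neq 0$. The absolute value of any function on $X_v$
attains its maximum at $x_v$. So the first inequalities hold everywhere, and $U$ contains
$$
W=\{x\in X_v:\ |f(x)|=\|f\|_v\},\qquad\text{where } f=\prod f_j.
$$
The set $W$ does not change if we drop all the terms of $f$ whose norm is less than
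$\|f\|_v$, or if we multiply $f$ by a non-zero multiple of a monomial. So we can assume
that $f$ is a Laurent polynomial all of whose terms have the same norm. Some primitive
linear form on $\Z^n$ is injective on the set of its exponents. Hence, after a monomial
change of coordinates, the terms of $f$ have pairwise distinct degrees in $z=z_n$. Write
$v=(v',\log\rho)$. We can now assume that
$$
f=z^k+b_{k-1}z^{k-1}+\dots+b_0
$$
has a non-zero constant term, and that each $b_i$ is either zero or a multiple of a
monomial in $z_1,\dots,z_{n-1}$ with $|b_i|=\rho^{k-i}$ everywhere on $X_{v'}$. (The case
$k=0$, $f=1$ is allowed.) Put
$$
Q=\{v'\}\times[\log\rho-1,\log\rho+1],\qquad V=\{x\in X_Q:\ |f(x)|\ge\rho^k\}.
$$
At the points of $X_Q$ where $|z|\ne\rho$ one has $|f|=\max(\rho,|z|)^k$. This gives
$(i)$. Clearly $X_v\cap V=W$, and $W$ is cut out in $V$ by the inequalities $|z|\le\rho$
and $|z^{-1}|\le\rho^{-1}$.
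\end{proof}

\section{A special case of Theorem~\ref{th:vertices}}\label{sec:special}

In this section $\bG$ is a totally isotropic reductive $K$-group, and we prove
Theorem~\ref{th:vertices} when $P$ is a point.

Principal $\bG$-bundles over a $K$-scheme are the same as exact $K$-linear tensor
functors from finite-dimensional representations of $\bG$ to vector bundles, see
\cite[Theorem 3.2]{DM}. We take this as the definition of a principal $\bG$-bundle over
an analytic space. The following facts then come from the corresponding facts on
coherent sheaves, namely from the theorems of Tate and Kiehl~\cite[\S1.3]{Ber93} and
from GAGA over an affinoid base~\cite[Annexe A]{Po}.
\begin{itemize}
\item[(a)] Bundles over an affinoid space $X$ are the same as bundles over
$\spec\cO(X)$.
\item[(b)] Bundles can be glued along finite coverings by affinoid domains.
\item[(c)] For an affinoid space $Y$ with algebra $B$, bundles over
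$Y\times\P^{1,an}$ are the same as bundles over the scheme $\P^1_B$.
\end{itemize}

We use the following theorem. For $\GL_r$ it is due to Quillen~\cite{Q}, for semi-simple
simply connected groups it is~\cite[Theorem 1.7]{PS}, and in general it
is~\cite[Theorem 4.2]{CF}.

\begin{thm}\label{th:horrocks}
Let $B$ be a Noetherian $K$-algebra. A principal $\bG$-bundle over $\P^1_B$ that is
trivial over the section at infinity is trivial over $\spec B[z]$.
\end{thm}

\begin{lem}\label{lem:prism}
Let $Q$ be a prism and let $\cG$ be a principal $\bG$-bundle over $X_Q$. If $\cG$ is
trivial over $X_F$ for each base $F$ of $Q$, then $\cG$ is trivial.
\end{lem}

\begin{proof}
We use Notation~\ref{n:prism}. The space $Y\times\P^{1,an}$ is covered by $X_Q$, by the
relative disc $\{|z|\ge e^b\}$ around infinity and, if $I=[a,b]$, by the relative disc
$\{|z|\le e^a\}$. These discs are disjoint, and each of them meets $X_Q$ in $X_F$ for a
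base $F$. Glue $\cG$ with the trivial bundles over the discs. By (c) we get a bundle over
$\P^1_B$, and it is trivial at infinity. By Theorem~\ref{th:horrocks} it is trivial over
$B[z]$. Its base change along $B[z]\to K\la Q\ra$ is $\cG$.
\end{proof}

\begin{prop}\label{prop:point}
Let $v\in\R^n$. A principal $\bG$-bundle $\cG$ over $X_v$ that is trivial over $K_v$ is
trivial.
\end{prop}

\begin{proof}
For $n=0$ there is nothing to prove, so let $n\ge1$. The local ring $\cO_{X_v,x_v}$ is
henselian, and its residue field $\kappa$ is a henselian valued field with completion
$K_v$, see~\cite[Theorems 2.1.5 and 2.3.3]{Ber93}. A smooth $\kappa$-scheme with a
$K_v$-point has a $\kappa$-point. Indeed, the point can be moved so that its \'etale
coordinates lie in $\kappa$, and $\kappa$ is separably closed in $K_v$. Since $\cG$ is
smooth over $K\la v\ra$, it has a point over $\kappa$, then over $\cO_{X_v,x_v}$, and
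then over an affinoid neighborhood $U$ of $x_v$.

Take $Q$, $V$ and $W$ as in Lemma~\ref{lem:collar}. The bundle $\cG$ is trivial over $W$,
so it can be glued with the trivial bundle over $V$. The resulting bundle over $X_Q$ is
trivial by Lemma~\ref{lem:prism}, and it restricts to $\cG$.
\end{proof}

\section{Proof of Theorem~\ref{th:vertices} and its corollaries}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{th:vertices}]
We argue by induction on $d=\dim P$. The case $d=0$ is Proposition~\ref{prop:point}. Let
$d\ge1$, and take the chain $P=P_0\subset\dots\subset P_l=Q$ of Lemma~\ref{lem:chain}.

{\it Claim.} For each $j$ the bundle $\cG$ extends to a bundle $\cG_j$ over $X_{P_j}$
which is trivial over $K_v$ for every vertex $v$ of $P_j$.

Put $\cG_0=\cG$, and suppose that $\cG_{j-1}$ has been constructed. Since $P_j^0$ is a
face of $P_{j-1}$, its vertices are vertices of $P_{j-1}$. Since $\dim P_j^0<d$, the
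induction hypothesis shows that $\cG_{j-1}$ is trivial over $X_{P_j^0}$.
By~\eqref{eq:cover} we can glue $\cG_{j-1}$ with the trivial bundle over $X_{P_j^+}$.
Let $\cG_j$ be the result, and let $v$ be a vertex of $P_j$. If $v\in P_j^+$, then
$\cG_j$ is trivial over $K_v$ by construction. Otherwise $v$ lies in $P_{j-1}$. Being an
extreme point of $P_j$, it is a vertex of $P_{j-1}$, and again $\cG_j$ is trivial over
$K_v$. The Claim follows.

The bases of $Q$ are faces of dimension $d-1$. By the Claim and the induction
hypothesis, $\cG_l$ is trivial over them. By Lemma~\ref{lem:prism} the bundle $\cG_l$ is
trivial, and hence so is $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:serre}]
For $v\in P$ the multiplicative seminorm $\|\cdot\|_v$ vanishes on no non-zero series.
So $K\la P\ra$ embeds into the field $K_v$, and a finitely generated projective module
has a constant rank $r$. Apply Theorem~\ref{th:vertices} to $\bG=\GL_r$.
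\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The item $(i)$ holds because the fraction field of $K\la P\ra$ embeds into each $K_v$,
$v\in P$. The item $(ii)$ is the case $\bG=\PGL_r$.

In the item $(iii)$, the algebra $K\la P\ra_\infty$ is the closure of an increasing
union of Banach subalgebras $A_i\cong K\la p^{-i}P\ra$. Let $\epsilon$ be an idempotent
matrix over it. Approximate $\epsilon$ by a matrix $x$ over some $A_i$. If the
approximation is good enough, the iteration $x\mapsto3x^2-2x^3$ converges to an
idempotent matrix $\epsilon'$ over $A_i$, so close to $\epsilon$ that
$\epsilon\epsilon'+(1-\epsilon)(1-\epsilon')$ is invertible. The latter matrix conjugates
$\epsilon'$ to $\epsilon$, and the image of $\epsilon'$ is free by
Theorem~\ref{th:serre}.
\end{proof}

\begin{rem}\label{rem:anisotropic}
Theorem~\ref{th:vertices} fails for the anisotropic group $\SO_4$ over $K=\R((t))$ and
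$P=(-\infty,0]^2$. R.~Parimala~\cite{Pa} constructed a positive definite symmetric
$4\times4$ matrix $S$ of determinant $1$ over $\R[z_1,z_2]$ which is not congruent to
the identity matrix. It is congruent to the identity over $\R(z_1,z_2)$ by Harder's
theorem, see~\cite[Chapter VII]{Lam}, and hence over $K_v$ for the vertex $v=0$. Suppose
that $S=T^{t}T$ with a square matrix $T$ over $K\la P\ra$. The diagonal entries of $S$
are sums of squares of entries of $T$, and the residue field $\R(z_1,z_2)$ of $K_v$ is
formally real. So the entries of $T$ have norm at most $1$, and reduction modulo $t$
gives a contradiction.
\end{rem}

\section{Proof of the approximation theorem}\label{sec:runge}

In this section $\bG$ is a split semi-simple simply connected $K$-group with a fixed
split maximal torus and a fixed closed embedding $\bG\subset\SL_N$. For a $K$-algebra
$A$ let $\bE(A)\subset\bG(A)$ be the subgroup generated by the $A$-points of the root
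subgroups. If $A$ is local, then $\bE(A)=\bG(A)$, see~\cite{Abe}. For an affinoid space
$X$ we write $\bG(X)$ and $\bE(X)$ for the groups of $\cO(X)$-points.

The group $\bE(X)$ is open in $\bG(X)$ by Lemma~\ref{lem:cartan}$(i)$ of the Appendix.
If $A\to\cO(X)$ has dense image, then clearly so does $\bE(A)\to\bE(X)$.

\begin{notation}
For an admissible polyhedron $P$ let $H(P)$ be the closure of $\bG(\Lambda_P)$ in
$\bG(X_P)$.
\end{notation}

This is a subgroup containing $\bE(X_P)$. If $P'\subset P$ are admissible, then the
restriction takes $H(P)$ to $H(P')$. We have to show that $H(P)=\bG(X_P)$. The role of
gluing with a trivial bundle is now played by the following lemma.

\begin{lem}\label{lem:glue}
Let an affinoid space $X$ be the union of affinoid domains $X_1$ and $X_2$, and let
$X_0=X_1\cap X_2$. Let $H\subset\bG(X_2)$ be a subgroup containing $\bE(X_2)$. Let
$g\in\bG(X_1)$ be such that $g|_{X_0}$ is a limit of restrictions of elements of $H$.
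Then there is $h\in\bG(X)$ with
$$
h|_{X_1}\in g\,\bE(X_1),\qquad h|_{X_2}\in H.
$$
\end{lem}

\begin{proof}
By the Tate acyclicity theorem the sequence
$$
0\to\cO(X)\to\cO(X_1)\oplus\cO(X_2)\to\cO(X_0)\to0
$$
is exact. Choose $\gamma\in H$ such that $\gamma^{-1}g$ is close to $1$ over $X_0$. By
Lemma~\ref{lem:cartan}$(ii)$ we can write $\gamma^{-1}g=s_2s_1$ with $s_i\in\bE(X_i)$.
The elements $gs_1^{-1}$ and $\gamma s_2$ agree over $X_0$ and define $h$.
\end{proof}

Next we prove the analog of Lemma~\ref{lem:prism}.

\begin{prop}\label{prop:runge-prism}
Let $Q$ be a prism and $g\in\bG(X_Q)$. If $g|_{X_F}\in H(F)$ for each base $F$ of $Q$,
then $g\in H(Q)$.
\end{prop}

\begin{proof}
We use Notation~\ref{n:prism} and put $\Lambda=\Lambda_{Q'}$. This is a dense subalgebra
of $B$, and $\Lambda_F=\Lambda[z^{\pm1}]$ for each base $F$.

{\it The case of a disc.} Let $I=(-\infty,\log\rho]$, so that $\Lambda_Q=\Lambda[z]$. Let
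$A_1$, $A_2$, $A_0$ be the algebras of the domains $|z|\le\rho$, $|z|\ge\rho$,
$|z|=\rho$ of $Y\times\P^{1,an}$. They consist of series with coefficients in $B$ in the
non-negative, the non-positive and all powers of $z$ respectively, and $A_0=A_1+A_2$. By
the assumption and Lemma~\ref{lem:cartan}$(ii)$ there is
$\gamma\in\bG(\Lambda[z^{\pm1}])$ such that
$$
\gamma^{-1}g=s_2s_1,\qquad s_i\in\bE(A_i).
$$
Moving the factor $s_2(\infty)\in\bE(B)$ from $s_2$ to $s_1$, we achieve
$s_2(\infty)=1$. Put
$$
h=gs_1^{-1}=\gamma s_2.
$$
It is enough to show that $h\in H(Q)$. The first expression for $h$ has no negative
powers of $z$, and the second has only finitely many positive ones. Hence
$h\in\bG(B[z])$, and then $s_2=\gamma^{-1}h\in\bG(B[z^{-1}])$.

{\it Claim.} There are elements $\tau\in\Lambda$, arbitrarily close to $1$ in $B$, such
that $\tau h\in\Mat_N(\Lambda[z])$.

Write $s_2=1+\sum_{i=1}^D\xi_iz^{-i}$ with $D\ge1$ and $\xi_i\in\Mat_N(B)$. The absence
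of negative powers of $z$ in $\gamma s_2$ is a finite system of linear equations for the
entries of the $\xi_i$. Its matrix $L$ and its right hand side have entries in
$\Lambda$. Let $B\to k$ be a homomorphism to a field. A solution of the homogeneous
system over $k$ is a matrix $s'\in z^{-1}\Mat_N(k[z^{-1}])$ with
$\gamma s'\in\Mat_N(k[z])$. The matrix
$$
s_2^{-1}s'=h^{-1}(\gamma s')
$$
then lies both in $z^{-1}\Mat_N(k[z^{-1}])$ and in $\Mat_N(k[z])$, so $s'=0$. Thus the
columns of $L$ are linearly independent over every residue field of $B$. Let
$J\subset\Lambda$ be the ideal generated by the minors of $L$ of order $DN^2$. We have
shown that $JB=B$. As $\Lambda$ is dense in $B$, the closure of $J$ contains $1$. By
Cramer's rule, for $\tau\in J$ the matrices $\tau\xi_i$ have entries in $\Lambda$. Then
$\tau h=\gamma\cdot\tau s_2$ has coefficients in $\Lambda$, as claimed.

Choose $\lambda\in K$ with $|\lambda|\ge\rho$. Then
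$h(\lambda)=\gamma(\lambda)s_2(\lambda)$ lies in $\bG(\Lambda)\bE(B)\subset H(Q)$. Write
$$
u(z)=h(\lambda)^{-1}h(z)=1+\sum_{i\ge1}u_i\,(z-\lambda)^i\in\bG(B[z]),
$$
where the sum is finite. Let $\tau$ be as in the Claim. The entries of $h(\lambda)^{-1}$
are, up to sign, minors of order $N-1$ of $h(\lambda)$. So
$\tau^Nu_i\in\Mat_N(\Lambda)$, and therefore
$$
u\bigl(\lambda+\tau^N(z-\lambda)\bigr)\in\bG(B[z])\cap\Mat_N(\Lambda[z])=\bG(\Lambda[z]).
$$
When $\tau$ tends to $1$, these elements tend to $u$ in $\bG(X_Q)$. Thus $u\in H(Q)$ and
$h\in H(Q)$.

{\it The case of an annulus.} Let $I=[a,b]$. The space $X_{\tilde Q}$ for
$\tilde Q=Q'\times(-\infty,b]$ is the union of $X_1=X_Q$ and $X_2=\{|z|\le e^a\}$, and
$X_1\cap X_2=X_F$ for the base $F=Q'\times\{a\}$. As in the proof of
Lemma~\ref{lem:glue}, we find $\gamma\in\bG(\Lambda[z^{\pm1}])$ and $s_i\in\bE(X_i)$ with
$\gamma^{-1}g=s_2s_1$ over $X_F$. The elements $\gamma^{-1}gs_1^{-1}\in\bG(X_1)$ and
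$s_2\in\bG(X_2)$ glue to an element $h\in\bG(X_{\tilde Q})$. Over the base
$F'=Q'\times\{b\}$ it lies in $H(F')$, since $\gamma$, $g$ and $s_1$ do. By the case of a
disc, $h\in H(\tilde Q)$. Since $\Lambda_Q=\Lambda[z^{\pm1}]$, we conclude that
$g=\gamma\,h|_{X_Q}\,s_1\in H(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:runge}]
We can assume that $n\ge1$. Let $g\in\bG(X_P)$. We show that $g\in H(P)$ by induction on
$d=\dim P$.

Let $P=\{v\}$. The image of $g$ over the local ring $\cO_{X_v,x_v}$ is a product of root
unipotents. So $g|_U\in\bE(U)$ for an affinoid neighborhood $U$ of $x_v$. Take $Q$, $V$
and $W$ as in Lemma~\ref{lem:collar}. Since $W$ is a Weierstrass domain in $V$, the map
$\cO(V)\to\cO(W)$ has dense image, and $g|_W$ is a limit of elements of $\bE(V)$.
Lemma~\ref{lem:glue} gives $h\in\bG(X_Q)$ with $h|_{X_v}\in g\,\bE(X_v)$ and
$h|_V\in\bE(V)$. For each base $F$ of $Q$ we get $h|_{X_F}\in\bE(X_F)\subset H(F)$. By
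Proposition~\ref{prop:runge-prism} one has $h\in H(Q)$, and hence $g\in H(P)$.

Let $d\ge1$, and take the chain of Lemma~\ref{lem:chain}. Starting from $g_0=g$, we
construct $g_j\in\bG(X_{P_j})$ with
$$
g_j|_{X_{P_{j-1}}}\in g_{j-1}\,\bE(X_{P_{j-1}}).
$$
By the induction hypothesis and~\eqref{eq:Lambda}, the restriction of $g_{j-1}$ to
$X_{P_j^0}$ is a limit of elements of $\bG(\Lambda_{P_j^+})$. So $g_j$ is provided by
Lemma~\ref{lem:glue} for the covering~\eqref{eq:cover} and $H=\bG(X_{P_j^+})$. The bases
of $Q=P_l$ have dimension $d-1$, so by the induction hypothesis
Proposition~\ref{prop:runge-prism} applies to $g_l$. Thus $g_l\in H(Q)$. Since
$g\in g_l|_{X_P}\,\bE(X_P)$, we get $g\in H(P)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K1}]
The ring $\Lambda_P$ is a Laurent polynomial ring over a polynomial ring over $K$. For
such a ring, and for $\bG$ with all simple factors of rank at least two, one has
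$\bG(\Lambda_P)=\bE(\Lambda_P)$. This is due to Suslin~\cite{Su77} for $\SL_r$, and we
refer to~\cite[Corollary 6.2]{St} for the general case. By Theorem~\ref{th:runge} the
open subgroup $\bE(X_P)$ is dense in $\bG(X_P)$, so it is the whole group.
\end{proof}

\section{Tube domain case}\label{sec:tube}

We use the Mittag-Leffler theorem in the following form~\cite[Ch.~II, \S3.5]{Bou}: an
inverse sequence of non-empty complete metric spaces, whose transition maps are
uniformly continuous and have dense images, has a non-empty limit.

\begin{proof}[Proof of Theorem~\ref{th:tube}]
Write $\Omega$ as a union of polytopes $P_1,P_2,\dots$ with rational vertices, each
contained in the interior of the next one. The interiors of the affinoids $X_j=X_{P_j}$
cover $X_\Omega$.

In the item $(ii)$, let $T_j$ be the set of trivializations of the given bundle over
$X_j$. It is non-empty by Theorem~\ref{th:vertices}. In the item $(i)$, put $\bG=\SL_r$,
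and let $T_j$ be the set of those isomorphisms $\cO^{r-1}\oplus\det\cE\to\cE$ over $X_j$
which induce the identity of $\det\cE$. Both bundles are trivial over $X_j$ by
Theorem~\ref{th:serre}, and the determinant of an isomorphism can be corrected by a
diagonal matrix. So $T_j$ is non-empty in this case too.

In both cases a choice of trivializations identifies $T_j$ with $\bG(X_j)$. This is a
closed subset of the Banach space $\Mat_N(K\la P_j\ra)$, hence a complete metric space.
The restriction map $T_{j+1}\to T_j$ takes the form $g\mapsto a_j\,g|_{X_j}\,b_j$ with
fixed $a_j,b_j\in\bG(X_j)$. It is uniformly continuous. Its image is dense by
Theorem~\ref{th:runge}, since $\Lambda_{P_j}=\Lambda_{P_{j+1}}$. By the Mittag-Leffler
theorem the limit of the sets $T_j$ is non-empty, and any element of it is the required
isomorphism over $X_\Omega$.
\end{proof}

\section{Appendix}

Let $\bG\subset\SL_N$ and $\bE$ be as in Section~\ref{sec:runge}. The following is a
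variant of the classical lemma of H.~Cartan on invertible matrices, with the usual proof
by successive approximations.

\begin{lem}\label{lem:cartan}
$(i)$ For an affinoid algebra $A$ the subgroup $\bE(A)$ is open in $\bG(A)$.

$(ii)$ Let $A_1\to A_0$ and $A_2\to A_0$ be bounded homomorphisms of affinoid algebras
such that $A_1\oplus A_2\to A_0$ is surjective. Then every $s\in\bG(A_0)$ close enough to
$1$ has the form $s=s_2s_1$ with $s_i\in\bE(A_i)$.
\end{lem}

\begin{proof}
Let $x_\alpha$ be the root homomorphisms, let $\alpha_i^\vee$ be the simple coroots, and
let $q=\dim\bG$. As $\bG$ is simply connected, the formula
$$
\varphi(a)=\prod_{\alpha<0}x_\alpha(a_\alpha)\ \prod_i\alpha_i^\vee(1+a_i)\
\prod_{\alpha>0}x_\alpha(a_\alpha)
$$
defines an isomorphism of a Zariski neighborhood of $0$ in $\mathbb A^q_K$ onto the big
cell of $\bG$. Therefore $\varphi$ maps a small open ball around $0$ in $A^q$
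homeomorphically onto a neighborhood of $1$ in $\bG(A)$. For a unit $u$ the element
$\alpha_i^\vee(u)$ is a product of root unipotents. This proves $(i)$.

By the open mapping theorem there is a constant $C$ such that each $a\in A_0^q$ is a sum
$b+c$ with $b\in A_2^q$, $c\in A_1^q$ and $\|b\|,\|c\|\le C\|a\|$. The rational map
$$
(a,b,c)\mapsto\varphi^{-1}\bigl(\varphi(b)^{-1}\varphi(a)\varphi(c)^{-1}\bigr)
$$
is regular at the origin, vanishes there, and has the linear part $a-b-c$. So there is a
constant $C'$ such that for $a$ small, and for $b$, $c$ as above,
$$
\varphi(a)=\varphi(b)\,\varphi(a')\,\varphi(c)\qquad\text{with }\ \|a'\|\le C'\|a\|^2.
$$
Write $s=\varphi(a_0)$. If $a_0$ is small enough, iteration gives
$$
s=\varphi(b_0)\cdots\varphi(b_{k-1})\ \varphi(a_k)\ \varphi(c_{k-1})\cdots\varphi(c_0)
$$
with $\|a_k\|\le2^{-k}\|a_0\|$ and $\|b_k\|,\|c_k\|\le C\|a_k\|$. The products on the two
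sides of $\varphi(a_k)$ converge to elements $s_2\in\bG(A_2)$ and $s_1\in\bG(A_1)$, and
$s=s_2s_1$. These elements tend to $1$ when $a_0$ tends to $0$. By $(i)$ they lie in
$\bE(A_2)$ and $\bE(A_1)$ for $s$ close enough to $1$.
\end{proof}

\begin{thebibliography}{Ber93}

\bibitem[Ab]{Abe} E.~Abe, \emph{Chevalley groups over local rings}, T\^ohoku Math. J.
\textbf{21} (1969), 474--494.

\bibitem[Ber90]{Ber90} V.~Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean
analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{General topology, Chapters 1--4}, Springer, 1989.

\bibitem[\v{C}F]{CF} K.~\v{C}esnavi\v{c}ius, R.~Fedorov, \emph{Unramified
Grothendieck--Serre for isotropic groups}, arXiv:2311.08660.

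\bibitem[DM]{DM} P.~Deligne, J.~Milne, \emph{Tannakian categories}, in: Hodge cycles,
motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982,
101--228.

\bibitem[EKL]{EKL} M.~Einsiedler, M.~Kapranov, D.~Lind, \emph{Non-archimedean amoebas
and tropical varieties}, J. Reine Angew. Math. \textbf{601} (2006), 139--157.

\bibitem[Ge]{Ge} L.~Gerritzen, \emph{Zerlegungen der Picard-Gruppe nichtarchimedischer
holomorpher R\"aume}, Compositio Math. \textbf{35} (1977), 23--38.

\bibitem[Gub]{Gub} J.~Gubeladze, \emph{Anderson's conjecture and the maximal monoid
class over which projective modules are free}, Math. USSR-Sb. \textbf{63} (1989),
165--180.

\bibitem[Gubl]{Gubler} W.~Gubler, \emph{Tropical varieties for non-archimedean analytic
spaces}, Invent. Math. \textbf{169} (2007), 321--376.

\bibitem[Ke]{Ke} K.~Kedlaya, \emph{Full faithfulness for overconvergent
$F$-isocrystals}, in: Geometric aspects of Dwork theory, de Gruyter, 2004, 819--835.

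\bibitem[KST]{KST} M.~Kerz, S.~Saito, G.~Tamme, \emph{Towards a non-archimedean analytic
analog of the Bass--Quillen conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020),
1931--1946.

\bibitem[Lam]{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer,
2006.

\bibitem[Laz]{Laz} M.~Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable
sur un corps valu\'e complet}, Publ. Math. IH\'ES \textbf{14} (1962), 47--75.

\bibitem[L\"u]{Lu} W.~L\"utkebohmert, \emph{Vektorraumb\"undel \"uber
nichtarchimedischen holomorphen R\"aumen}, Math. Z. \textbf{152} (1977), 127--143.

\bibitem[PS]{PS} I.~Panin, A.~Stavrova, \emph{On the Gille theorem for the relative
projective line}, arXiv:2305.16627.

\bibitem[Pa]{Pa} R.~Parimala, \emph{Failure of a quadratic analogue of Serre's
conjecture}, Amer. J. Math. \textbf{100} (1978), 913--924.

\bibitem[Po]{Po} J.~Poineau, \emph{Raccord sur les espaces de Berkovich}, Algebra Number
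Theory \textbf{4} (2010), 297--334.

\bibitem[vdP]{vdP} M.~van der Put, \emph{Cohomology on affinoid spaces}, Compositio
Math. \textbf{45} (1982), 165--198.

\bibitem[Q]{Q} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent.
Math. \textbf{36} (1976), 167--171.

\bibitem[St]{St} A.~Stavrova, \emph{Homotopy invariance of non-stable $K_1$-functors},
J. K-Theory \textbf{13} (2014), 199--248.

\bibitem[Su76]{Su76} A.~Suslin, \emph{Projective modules over polynomial rings are
free}, Dokl. Akad. Nauk SSSR \textbf{229} (1976), 1063--1066.

\bibitem[Su77]{Su77} A.~Suslin, \emph{On the structure of the special linear group over
polynomial rings}, Math. USSR-Izv. \textbf{11} (1977), 221--238.

\bibitem[Sw]{Sw} R.~Swan, \emph{Projective modules over Laurent polynomial rings},
Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.

\end{thebibliography}

\end{document}
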